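\documentclass{article}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\uhr}{{\restriction}}
\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fix}{Fix}

\title{Prescribing cofinalities above choiceless large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

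\begin{abstract}
We construct ultrafilters on sets that need not be well-orderable, assuming a
rank Berkeley cardinal with supercompact cardinals above it and some dependent
choice. Ultrafilters of one kind behave like infinite tensor powers. Those of a
second kind witness that certain successor cardinals are partially supercompact.

We then force with the first kind to singularize all large regular cardinals at
once, choosing the new cofinalities independently on a proper class of
intervals. In particular, for each $n$ we obtain a model of ZF whose infinite
regular cardinals are exactly $\aleph_0,\dots,\aleph_n$, and in which each of
these is the cofinality of a proper class of successor cardinals.
\end{abstract}

\section{Introduction}

Without the axiom of choice a successor cardinal can be singular, and one would
like to know which patterns of cofinalities are possible. For countable
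cofinality there are global answers. Gitik \cite{Gitik80} showed that all
uncountable cardinals can be singular, and later \cite{Gitik85} obtained wide
control over the class of regular cardinals. For uncountable cofinality the
known results are mostly local. Henle \cite{Henle} used infinite exponent
partition relations to give a choiceless version of Magidor forcing
\cite{Magidor}. Apter, Henle and Jackson \cite{AHJ} developed this method under
AD, and Apter, Jackson and L\"owe \cite{AJL} determined all the patterns on
$\aleph_1,\aleph_2,\aleph_3$.

Choiceless large cardinals offer a new approach to the global problem. Goldberg
\cite{Goldberg} proved that, above a rank Berkeley cardinal, all large regular
cardinals carry highly complete uniform ultrafilters. Adkisson and Ben-Neria
\cite{ABN} bounded the strength of these ultrafilters. Extending the approach of
Apter \cite{Apter}, they used a directed system of Prikry forcings on finite
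tensor products to give a new proof of Gitik's theorem. Goldberg and Sargsyan
\cite{GS} ran this forcing over a Nairian model, and so reduced the hypothesis
to a Woodin limit of Woodin cardinals. In both constructions every regular
cardinal that is singularized receives cofinality $\omega$.

The ultrafilters in these constructions live on ordinals. Here we leave
well-orderable sets behind, and consider two questions.
\begin{itemize}
\item[(I)] Which strong ultrafilters does a rank Berkeley cardinal produce on
sets of sequences and on sets of subsets?
\item[(II)] Can they replace $\omega$ by other cofinalities in the global
construction?
\end{itemize}
The first is in the spirit of the closing remarks of \cite{ABN}. For an infinite
regular cardinal $\nu$, our hypothesis is
\begin{itemize}
\item[$(*)_\nu$] ZF and $\DC_\nu$ hold, $\lambda>\nu$ is rank Berkeley, and some
strongly inaccessible cardinal above $\lambda$ is a limit of supercompact
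cardinals.
\end{itemize}
For $\nu=\aleph_n$, for example, $(*)_\nu$ can be forced from a super Reinhardt
cardinal \cite{BKW}, using Woodin's collapse
\cite[Theorem 226]{Woodin1} at the first supercompact cardinal.
Our main result concerns (II).

\begin{theorem}\label{THM:Main}
Assume $(*)_\nu$. There are a strongly inaccessible $\eta$ and a continuous
increasing sequence $\la\kappa_i\mid i<\eta\ra$ of singular cardinals between
$\lambda$ and $\eta$ with the following property. For every function $c$ from
$\eta$ to the infinite regular cardinals $\leq\nu$, some generic extension has
an inner model $\N\supseteq V$ of ZF such that:
\begin{enumerate}
\item $\eta$ is strongly inaccessible in $\N$, and
$V^{\N}_{\kappa_0+1}=V_{\kappa_0+1}$.
\item Every $\kappa_i$ and every $\kappa_i^+$ remains a cardinal.
\item Every $V$-regular cardinal in $(\kappa_i,\kappa_{i+1})$ has cofinality
$c(i)$ in $\N$. In particular, $\cf^{\N}(\kappa_i^+)=c(i)$.
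\item $\N$ has no new sequences of ordinals of length less than $\min_i c(i)$.
\end{enumerate}
\end{theorem}

Thus all large regular cardinals below $\eta$ can be singularized without adding
a single countable sequence of ordinals. After one further collapse we get:

\begin{corollary}\label{COR:Main}
Assume $(*)_\nu$, and let $c$ be as above. A generic extension contains a
transitive model of ZF of height $\eta$ whose regular cardinals are exactly the
$V$-regular cardinals $\leq\nu$, and in which $(\kappa_i^+)^V$ is a successor
cardinal of cofinality $c(i)$ for every $i<\eta$.

In particular, relative to $(*)_{\aleph_n}$ it is consistent that the infinite
regular cardinals are exactly $\aleph_0,\dots,\aleph_n$, and that each of them is
the cofinality of a proper class of successor cardinals.
\end{corollary}

The case $\nu=\omega$ is again Gitik's theorem. For larger $\nu$, the stems of
the forcing are infinite sequences, and the Prikry property calls for infinite
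tensor powers. If $W$ is an ultrafilter on sequences of length $\nu$, write
$W[\xi,\xi')$ for its image under restriction to the interval $[\xi,\xi')$.

\begin{theorem}\label{THM:Tensor}
Assume $(*)_\nu$, and let $\delta\in(\kappa_i,\kappa_{i+1})$ be regular. There is
a $\kappa_i^+$-complete ultrafilter $W$ on ${}^\nu\delta$, uniform on each
coordinate, such that
\[
W[\xi,\xi'')=W[\xi,\xi')\ltimes W[\xi',\xi'')
\qquad\text{whenever }\xi<\xi'<\xi''\leq\nu .
\]
\end{theorem}

Under choice there is no such ultrafilter, even for $\nu=\omega$. Indeed, choose
representatives for sequences modulo finite changes. By $\sigma$-completeness
there is an $n$ such that almost every sequence agrees with its representative
at $n$. Then the $n$-th coordinate is a function of the later ones, which
contradicts the displayed identity.

The same method gives a second answer to (I), an analogue of the
supercompactness of $\aleph_1$ under AD \cite{Becker}.

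\begin{theorem}\label{THM:Supercompact}
Assume $\mathrm{ZF}+\DC$. Let $\lambda$ be rank Berkeley, and let $\kappa>\lambda$
be a singular limit of supercompact cardinals. For every $\xi<\lambda$ there is a
$\kappa^+$-complete normal fine ultrafilter on
$\power_{\kappa^+}(\kappa^{+\xi})$.
\end{theorem}

Our starting point is Woodin's observation that an invariant filter
concentrating on the fixed points of an elementary embedding has few positive
sets; see \cite{Woodin2} and \cite{Goldberg}. Section \ref{SEC:Fixed} applies it
to filters defined by chains of elementary substructures. Section
\ref{SEC:Tensor} constructs the tensor powers, coherently for all finite sets of
regular cardinals. Section \ref{SEC:Forcing} combines Henle's forcing with a
directed system like that of \cite{ABN}.

These results fall short of a full solution of the pattern problem. We prescribe
cofinalities interval by interval, and not at each successor cardinal
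separately. Our hypothesis is also stronger than that of \cite{ABN}, and we do
not settle the question asked there about strongly compact cardinals in HOD.

\section{Preliminaries}

We work in $\mathrm{ZF}+\DC$. A filter is \emph{$Y$-closed} if it is closed under
intersections indexed by $Y$. If $T$ is $F$-positive, $F\uhr T$ is the filter
generated by $F\cup\{T\}$, and $T$ is an \emph{atom} if $F\uhr T$ is an
ultrafilter. For ultrafilters $U$ on $X$ and $U'$ on $X'$, a set $A$ belongs to
$U\ltimes U'$ if $\{x\mid A_x\in U'\}\in U$. If $U'$ is $X$-closed, then every
such $A$ contains a rectangle with large sides. In that case the order of the two
factors is immaterial.

A cardinal $\lambda$ is \emph{rank Berkeley} if for all $\alpha<\lambda<\theta$
there is an elementary $j:V_\theta\to V_\theta$ with $\alpha<\cp(j)<\lambda$. By
coding ordinal parameters into the rank, one can require in addition that $j$
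fix a given ordinal definable set, with $\theta$ an arbitrarily large limit
ordinal (see \cite[Section 2]{ABN}). We write $\Fix(j)=\{x\mid j(x)=x\}$.

Following \cite{Woodin1}, $\delta$ is \emph{supercompact} if for all
$\theta>\delta$ and $x\in V_\theta$ there are $\bar\theta<\delta$ and an
elementary $\pi:V_{\bar\theta}\to V_\theta$, with $x$ in its range, such that
$\pi(\cp(\pi))=\delta$. Supercompact cardinals are \emph{strongly inaccessible}:
no $V_\alpha$ with $\alpha<\delta$ maps cofinally into $\delta$.

Fix a rank Berkeley cardinal $\lambda$ and a supercompact $\delta_*>\lambda$.
A set is \emph{tiny} if it is empty or an image of some $V_\alpha$ with
$\alpha<\delta_*$. The power set of a tiny set is tiny. A \emph{hull} is the
range $R$ of an embedding $\pi$ as above, for $\delta=\delta_*$ and a limit
$\theta$. A hull $R$ is tiny, and every tiny element of $R$ is a subset of $R$.

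Call $\kappa>\delta_*$ \emph{good} if it is a singular limit of supercompact
cardinals. A set is \emph{$\kappa$-small} if it is empty or an image of
$V_\kappa$. The next lemma is essentially due to Usuba \cite{Usuba}.

\begin{lemma}\label{LEM:Good}
Let $\kappa$ be good.
\begin{enumerate}
\item Every $\kappa$-small set of ordinals has cardinality at most $\kappa$.
\item If $\theta>\kappa$ is a limit ordinal, every $\kappa$-small
$Y\subseteq V_\theta$ is contained in a $\kappa$-small $X\prec V_\theta$ with
$V_\kappa\cup\{\kappa\}\subseteq X$.
\item $\cf(\zeta^+)>\kappa$ for every cardinal $\zeta\geq\kappa$. In particular
$\kappa^+$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ maps $V_\kappa$ into the ordinals, each $f[V_\alpha]$ with
$\alpha<\kappa$ has order type less than $\kappa$. This gives an injection of the
range of $f$ into $\kappa\times\kappa$, uniformly in $f$.

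(2) Let $f$ map $V_\kappa$ onto $Y\cup V_\kappa\cup\{\kappa\}$. Using a
supercompact in $(\cf\kappa,\kappa)$, find $\bar\theta<\kappa$ and an elementary
$\pi:V_{\bar\theta}\to V_{\theta+\omega}$ whose range $Z$ contains $f$, $\theta$
and cofinally many ordinals below $\kappa$. Let $\mathcal G$ be the set of all
$g\in Z$ which map some $V_\alpha$, $\alpha<\kappa$, onto an elementary
substructure of $V_\theta$. Any image of such a $V_\alpha$ in $V_\theta$ is
covered by a substructure of this kind, by supercompactness. So, by elementarity
of $Z$, the ranges of the members of $\mathcal G$ form a directed family whose
union $X$ contains the range of $f$. Then $X\prec V_\theta$, and $X$ is an image
of $V_{\bar\theta}\times V_\kappa$.

(3) Suppose that $S\subseteq\zeta^+\setminus\{0\}$ is cofinal and $|S|\leq\kappa$.
By (2), a $\kappa$-small set contains a surjection $\zeta\to\beta$ for each
$\beta\in S$. Hence $\zeta\times V_\kappa$ maps onto $\zeta^+$. The uniformity in
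(1) then injects $\zeta^+$ into $\zeta\times\kappa\times\kappa$, a contradiction.
\end{proof}

\section{Ultrafilters from fixed points}\label{SEC:Fixed}

\begin{definition}
A filter $F$ on $Z$ is \emph{pinned} if there are a limit ordinal
$\theta>\delta_*$ and an elementary $j:V_\theta\to V_\theta$ such that
$\cp(j)<\lambda$, $j(F)=F$ and $\Fix(j)\cap Z\in F$.
\end{definition}

\begin{lemma}\label{LEM:Tiny}
If $F$ is pinned, then the Boolean algebra $\bo=\power(Z)/F$ is tiny.
\end{lemma}
\begin{proof}
Let $j$ witness that $F$ is pinned. For $A\subseteq Z$, the sets $A$ and $j(A)$
agree on $\Fix(j)$. So $j$ fixes each element of $\bo$, hence each subset of
$\bo$, hence each subset of $\power(\bo)$.

It follows that there is no injective sequence
$\vec S=\la S_\alpha\mid\alpha<\lambda\ra$ of subsets of $\power(\bo)$. Otherwise
let $T=j(\vec S)_{\cp(j)}$. Since $j(T)=T$ occurs in $j(\vec S)$, we have
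$T=S_\alpha$ for some $\alpha$. Then $T=j(\vec S)_{j(\alpha)}$, and so
$\cp(j)=j(\alpha)$, which is impossible.

For $0<\beta<\delta_*$, let $\mathcal S_\beta$ consist of the subsets of $\bo$
that are images of $V_\beta$. This sequence is $\subseteq$-increasing and
$\delta_*>\lambda$ is regular, so it is constant from some $\beta_0$ on. Take a
hull $\pi[V_{\bar\theta}]$ containing $\beta_0$ and $\bo=\pi(\bar\bo)$. The set
$\pi[\bar\bo]$ is tiny, so it belongs to $\mathcal S_{\beta_0}$. Thus $\bar\bo$ is
an image of $V_{\beta_0}$. As $\pi(\beta_0)=\beta_0$, so is $\bo$.
\end{proof}

\begin{lemma}\label{LEM:Atoms}
Let $F$ be a pinned $V_{\delta_*}$-closed filter on $Z$.
\begin{enumerate}
\item $F$ has an atom. Every $V_{\delta_*}$-closed ultrafilter extending $F$ has
the form $F\uhr T$ for an atom $T$.
\item Let $R$ be a hull with $F\in R$, and let $z\in\bigcap(R\cap F)$. There is an
atom $T\in R$ such that for all $A\in R\cap\power(Z)$, we have $A\in F\uhr T$ iff
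$z\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A hull containing $F$ includes $\bo$, and so contains a representative of each
element of $\bo$. Hence there is a tiny $\mathcal A\subseteq\power(Z)$ meeting
every class modulo $F$. Partition $Z$ by putting two points in the same cell when
they belong to the same members of $\mathcal A$. The set of cells is tiny, and
every positive cell is an atom. Some cell is positive, because $F$ is
$V_{\delta_*}$-closed. Likewise every $V_{\delta_*}$-closed ultrafilter contains a
cell. This proves (1).

For (2), choose $\mathcal A\in R$. Then every cell belongs to $R$. Let $T$ be the
cell of $z$. It is positive, since otherwise $Z\setminus T\in R\cap F$. If
$A\in R\cap(F\uhr T)$, then $A\cup(Z\setminus T)\in R\cap F$, so $z\in A$. The
converse follows by taking complements.
\end{proof}

\subsection{Supercompactness measures}

\begin{lemma}\label{LEM:Cover}
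Let $\kappa$ be good, $\xi<\lambda$ and $\gamma=\kappa^{+\xi}$. Suppose that
$\theta>\gamma$ is a limit ordinal, $j:V_\theta\to V_\theta$ is elementary,
$j(\kappa)=\kappa$ and $\cp(j)>\xi$. Then each
$\tau\in\power_{\kappa^+}(\gamma)$ is contained in $j(\sigma)$ for some
$\sigma\in\power_{\kappa^+}(\gamma)$.
\end{lemma}
\begin{proof}
We prove the statement for $\kappa^{+\alpha}$ by induction on $\alpha\leq\xi$.
All these cardinals are fixed by $j$. For $\alpha=0$ take $\sigma=\kappa$.

Suppose it holds for $\zeta$, and let $\tau\in\power_{\kappa^+}(\zeta^+)$. By
Lemma \ref{LEM:Good}(3), $\tau\subseteq\beta$ for some
$\beta\in[\zeta,\zeta^+)$. Fix a bijection $e:\zeta\to\beta$. Then $j(e)$ is a
bijection from $\zeta$ onto $j(\beta)\supseteq\tau$. Choose
$\sigma\in\power_{\kappa^+}(\zeta)$ with $j(e)^{-1}[\tau]\subseteq j(\sigma)$. Then
$\tau\subseteq j(e[\sigma])$.

For a limit $\alpha$, take a $\kappa$-small $X\prec V_{\theta+\omega}$ that
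includes $V_\kappa$ and contains $\kappa$, $\tau$ and $j\uhr\power(\gamma)$. For
each $\alpha'<\alpha$, $X$ contains a solution for $\tau\cap\kappa^{+\alpha'}$, and
that solution is a subset of $X$. So $\sigma=X\cap\kappa^{+\alpha}$ works.
\end{proof}

\begin{proof}(Theorem \ref{THM:Supercompact})\\
We may take $\delta_*<\kappa$. Let $\gamma=\kappa^{+\xi}$. For a limit
$\theta>\gamma$, an \emph{approach} in $V_\theta$ is a $\subseteq$-increasing
sequence $\la X_n\mid n<\omega\ra$ of $\kappa$-small elementary substructures of
$V_\theta$ such that $V_\kappa\cup\{\kappa\}\subseteq X_0$ and
$X_n\cap\gamma\in X_{n+1}$. Its \emph{trace} is $\bigcup_nX_n\cap\gamma$. Put
$A\subseteq\power_{\kappa^+}(\gamma)$ in $F$ if it has a \emph{witness}: a pair
$(\theta,p)$, with $p\in V_\theta$, such that every approach in $V_\theta$ with
$p\in X_0$ has its trace in $A$.

Let $\theta$ be a limit ordinal so large that every member of $F$ has a witness
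in $V_\theta$. If $\vec X$ is an approach in $V_\theta$ and $A\in F\cap X_0$, then
the trace of $\vec X$ is in $A$. Indeed, $X_0$ contains a witness $(\theta',p)$
for $A$, and $\la X_n\cap V_{\theta'}\ra_n$ is an approach with the same trace.

By Lemma \ref{LEM:Good} and DC, $F$ is therefore a proper fine filter. It is
$V_\kappa$-closed, because $V_\kappa\subseteq X_0$. It is normal: if $X_0$ contains
a sequence $\la A_\alpha\mid\alpha<\gamma\ra$ of members of $F$ and $\alpha$ is in
the trace, then $A_\alpha\in X_n$ for some $n$, and the tail of the approach from
$n$ on has the same trace.

Since $F$ is ordinal definable, there is a $j$ as in Lemma \ref{LEM:Cover} with
$j(F)=F$ and $\cp(j)<\lambda$. Consider an approach with
$j\uhr\power(\gamma)\in X_0$. Let $\sigma$ be its trace and let
$\sigma_n=X_n\cap\gamma$. We have $j(\sigma_n)\in X_{n+1}$, so
$j(\sigma_n)\subseteq\sigma$. By Lemma \ref{LEM:Cover}, $X_{n+1}$ also contains some
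$\sigma'\in\power_{\kappa^+}(\gamma)$ with $\sigma_n\subseteq j(\sigma')$, and
$\sigma'\subseteq\sigma$. Hence $j(\sigma)=\bigcup_nj(\sigma_n)=\sigma$.

So $F$ is pinned. By Lemma \ref{LEM:Atoms} it has an atom $T$, and $F\uhr T$ is
the desired ultrafilter.
\end{proof}

\section{Infinite tensor powers}\label{SEC:Tensor}

From now on assume $(*)_\nu$. Let $\eta$ be the least strongly inaccessible limit
of supercompact cardinals above $\lambda$, and take $\delta_*<\eta$. A regular
limit of supercompacts is strongly inaccessible, so every limit of supercompacts
in $(\delta_*,\eta)$ is good. Let $\kappa_0$ be a good cardinal of cofinality
$\nu$ below $\eta$, and let $\la\kappa_i\mid i<\eta\ra$ enumerate the good
cardinals in $[\kappa_0,\eta)$. Set
\[
\Delta_i=\{\delta\in(\kappa_i,\kappa_{i+1})\mid\delta\text{ is regular}\},
\qquad \Delta=\bigcup_{i<\eta}\Delta_i .
\]
We call $\Delta_i$ the $i$-th \emph{block}. The letter $d$ denotes a finite subset
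of $\Delta$, nonempty in this section. Write $\prod d=\prod_{\delta\in d}\delta$
and $\chi_d(X)=\la\sup(X\cap\delta)\mid\delta\in d\ra$.

\begin{definition}
Let $0<\xi\leq\nu$, and let $\theta>\eta$ be a limit ordinal. A \emph{$d$-chain}
of length $\omega\cdot\xi$ in $V_\theta$ is a $\subseteq$-increasing sequence
$\la X_\alpha\mid\alpha<\omega\cdot\xi\ra$ of elementary substructures of
$V_\theta$ such that $d\in X_0$ and, for all $\alpha$,
\[
\chi_d(X_\alpha)\in\prod d\qquad\text{and}\qquad
\la\chi_d(X_\beta)\mid\beta<\alpha\ra\in X_\alpha .
\]
Its \emph{track} is the function $t:\xi\to\prod d$ given by the coordinatewise
supremum
\[
t(\zeta)=\sup_{n<\omega}\chi_d(X_{\omega\cdot\zeta+n}).
\]
Let $F^\xi_d$ consist of those $A\subseteq{}^\xi(\prod d)$ which have a
\emph{witness}: a pair $(\theta,p)$, with $p\in V_\theta$, such that every
$d$-chain of length $\omega\cdot\xi$ in $V_\theta$ with $p\in X_0$ has its track
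in $A$.
\end{definition}

We put no bound on the size of the $X_\alpha$ other than the bound on
$\chi_d(X_\alpha)$. Note that the part of a $d$-chain between $\omega\cdot\xi$ and
$\omega\cdot\xi'$ is again a $d$-chain, after reindexing. We identify sequences
indexed by an interval with sequences indexed by its order type.

Call a limit $\theta>\eta$ \emph{large} if every member of every $F^\xi_d$ has a
witness in $V_\theta$. Intersecting a chain with the level of a witness, as in
the last proof, we see:
\begin{itemize}
\item[$(\dagger)$] If $\theta$ is large, $\vec X$ is a $d$-chain of length
$\omega\cdot\xi$ in $V_\theta$, and $A\in F^\xi_d\cap X_0$, then the track of
$\vec X$ is in $A$.
\end{itemize}

\begin{lemma}\label{LEM:Filter}${}$
\begin{enumerate}
\item $F_d^\xi$ is a proper filter, and its image on each coordinate contains the
final segments.
\item If $\kappa<\min d$ is good, then $F^\xi_d$ is $V_\kappa$-closed.
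\item If $\xi+\xi'\leq\nu$ and $A_s\in F^{\xi'}_d$ for every
$s\in{}^\xi(\prod d)$, then
$\{s\fr r\mid r\in A_s\}\in F_d^{\xi+\xi'}$.
\item $F^\xi_d$ is pinned.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a $\kappa_0$-small $Y\subseteq V_\theta$, use Lemma \ref{LEM:Good} and
$\DC_\nu$ to build a $\subseteq$-increasing sequence
$\la X_\alpha\mid\alpha<\omega\cdot\nu\ra$ of $\kappa_0$-small elementary
substructures of $V_\theta$ with
\begin{equation}\label{EQ:Chain}
Y\subseteq X_0\qquad\text{and}\qquad
\la X_\beta\cap\eta\mid\beta<\alpha\ra\in X_\alpha .
\end{equation}
We choose surjections $V_{\kappa_0}\to X_\alpha$ along the way, so that the unions
at limit stages are small. (For $\nu=\omega$, choose $\omega$ many terms at a
time.) This is a $d$-chain for every $d\in X_0$, so $\emptyset\notin F_d^\xi$.
Closure under finite intersections follows from $(\dagger)$. Putting an ordinal
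in $X_0$ makes the track lie above it.

(2) Let $\vec A=\la A_a\mid a\in V_\kappa\ra$ be a family of members of
$F_d^\xi$, and let $\theta$ be large. Suppose that $\vec X$ is a $d$-chain in
$V_{\theta+\omega}$ with $\vec A,\theta,\kappa\in X_0$. Define
\[
X^*_\alpha=\bigcup\{Y\in X_\alpha\mid Y\prec V_\theta\text{ and $Y$ is
$\kappa$-small}\}.
\]
By Lemma \ref{LEM:Good}(2) and elementarity, this union is directed and includes
both $V_\kappa$ and $X_\alpha\cap V_\theta$. In particular
$X^*_\alpha\prec V_\theta$. For each $Y$ in the union and each $\delta\in d$, the
ordinal $\sup(Y\cap\delta)$ is less than $\delta$ and belongs to $X_\alpha$.
Therefore $\chi_d(X^*_\alpha)=\chi_d(X_\alpha)$. So $\vec X^*$ is a $d$-chain with
the same track as $\vec X$, and every $A_a$ belongs to $X_0^*$. By $(\dagger)$ the
track is in $\bigcap_aA_a$.

(3) Consider a chain in a large $V_\theta$ with $\la A_s\ra_s\in X_0$, and write
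its track as $s\fr r$. Then $s\in X_{\omega\cdot\xi}$, so
$A_s\in X_{\omega\cdot\xi}$. Apply $(\dagger)$ to the rest of the chain, whose
track is $r$.

(4) Since $F_d^\xi$ is ordinal definable, there is a $j$ which fixes it and
fixes $d$, with $\nu<\cp(j)<\lambda$. Consider a chain with
$j\uhr\max d\in X_0$. Each ordinal in its track is the supremum of a sequence
$\alpha_n=\sup(X_{\omega\cdot\zeta+n}\cap\delta)$, and
$\alpha_n\leq j(\alpha_n)<\alpha_{n+1}$. So each such ordinal is fixed by $j$.
The track has length less than $\cp(j)$, so it is fixed too.
\end{proof}

Each $F^\nu_d$ thus has atoms. For the forcing we must choose these coherently as
$d$ varies. Supercompactness does this for us.

\begin{lemma}\label{LEM:Thread}
There is a family $\la W_d\ra_d$ of ultrafilters such that $W_d=F^\nu_d\uhr T$
for some atom $T$, and $W_{d'}$ projects to $W_d$ whenever $d\subseteq d'$.
\end{lemma}
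\begin{proof}
Let $\theta$ be large, and let $R=\pi[V_{\bar\theta}]\prec V_\theta$ be a hull
containing $\vec F=\la F^\nu_d\ra_d$. Take one chain as in \eqref{EQ:Chain} with
$Y=R$. It is a $d$-chain for every $d\in R$. Let $z_d$ be the corresponding
track. By $(\dagger)$, $z_d\in\bigcap(R\cap F^\nu_d)$. So Lemma
\ref{LEM:Atoms}(2) gives an ultrafilter $U_d\in R$ of the required form, such
that for $A\in R$ we have $A\in U_d$ iff $z_d\in A$. By elementarity of $R$,
this determines $U_d$.

If $d\subseteq d'$ are in $R$, then $z_d$ is the projection of $z_{d'}$. So $U_d$
and the projection of $U_{d'}$ agree on sets in $R$, and hence they are equal.
The function $\bar d\mapsto\pi^{-1}(U_{\pi(\bar d)})$ belongs to
$V_{\bar\theta}$, and there it is a family of the desired kind for
$\pi^{-1}(\vec F)$. Its image under $\pi$ is as required.
\end{proof}

Fix such a family. By Lemma \ref{LEM:Filter}(2), $W_d$ and its restrictions
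$W_d[\xi,\xi')$ are $V_{\kappa_i}$-closed whenever $\kappa_i<\min d$. The next
lemma, for $d=\{\delta\}$, completes the proof of Theorem \ref{THM:Tensor}.

\begin{lemma}\label{LEM:Fubini}
If $\xi<\xi'<\xi''\leq\nu$, then
$W_d[\xi,\xi'')=W_d[\xi,\xi')\ltimes W_d[\xi',\xi'')$.
\end{lemma}
\begin{proof}
Intervals of chains are chains, so each of the three restrictions extends the
filter $F_d^\zeta$ of the matching length. Let $F$ be the one extended by
$W_d[\xi',\xi'')$. By Lemma \ref{LEM:Atoms}(1), $W_d[\xi',\xi'')=F\uhr T$ for some
$T$.

Let $A$ belong to the tensor product. Then the set
$B=\{s\mid A_s\in F\uhr T\}$ is in $W_d[\xi,\xi')$. By Lemma
\ref{LEM:Filter}(3), the set
\[
\{s\fr r\mid s\notin B\text{ or }r\notin T\text{ or }r\in A_s\}
\]
is in $W_d[\xi,\xi'')$. So is $\{s\fr r\mid s\in B,\ r\in T\}$. The intersection
of these two sets is contained in $A$. Thus one ultrafilter is contained in the
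other, and they are equal.
\end{proof}

\section{Tensor Magidor systems}\label{SEC:Forcing}

Fix a function $c$ as in Theorem \ref{THM:Main}. For a finite $d\subseteq\Delta$,
possibly empty, let $d_i=d\cap\Delta_i$.

\subsection{The forcing $\po(d)$}

A \emph{$d$-stem} $s$ consists of a function $s_i:\ell_i\to\prod d_i$, with
$\ell_i<c(i)$, for each $i$ such that $d_i\neq\emptyset$. Its \emph{length} is the
finite tuple $\ell=\la\ell_i\ra_i$. Lengths are ordered coordinatewise. For
$\delta\in d_i$, let $s_\delta:\ell_i\to\delta$ be the $\delta$-th component of
$s_i$. Let $S_d$ be the set of $d$-stems, and let $[s]$ be the set of stems that
end extend $s$.

For $\ell'\geq\ell$, we measure the extensions of $s$ of length $\ell'$ by the
tensor product of the ultrafilters $W_{d_i}[\ell_i,\ell_i')$. The phrase ``almost
every extension of length $\ell'$'' refers to this ultrafilter. If $i<i'$, the
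$i$-th factor lives on a set in $V_{\kappa_{i'}}$, while the $i'$-th factor is
$V_{\kappa_{i'}}$-closed. So factors from different blocks commute. With Lemma
\ref{LEM:Fubini}, this gives the following \emph{composition rule}: for
$\ell\leq\ell'\leq\ell''$, extending to length $\ell'$ and then to length $\ell''$
yields the same ultrafilter as extending directly to length $\ell''$.

\begin{definition}
A set $O\subseteq S_d$ is \emph{open} if for every $s\in O$ and every length
$\ell'$ above that of $s$, almost every extension of $s$ of length $\ell'$ is in
$O$. The poset $\po(d)$ consists of the nonempty open sets, ordered by inclusion.
\end{definition}

This is a topology, and each $[s]$ is open. If $\kappa_i<\min d$, then the
intersection of a $V_{\kappa_i}$-indexed family of open sets is open. For an open
set $O$, let $\hat O$ be the set of stems $s$ such that, for some $\ell'$, almost
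every extension of $s$ of length $\ell'$ is in $O$. By the composition rule, if
$\ell'$ has this property then so does every greater length.

\begin{lemma}\label{LEM:Prikry}(Prikry Property)\\
The set $\hat O$ is clopen, and $O$ is a dense subset of $\hat O$.
\end{lemma}
\begin{proof}
Let $s\in\hat O$, and let $\ell'$ be given. Choose $\ell''\geq\ell'$ witnessing
$s\in\hat O$. By the composition rule, almost every extension of length $\ell'$
is in $\hat O$. So $\hat O$ is open.

Conversely, suppose that almost every extension of $s$ of length $\ell'$ is in
$\hat O$. The set of lengths is tiny, so a single $\ell''$ is a witness for almost
all of them. By the composition rule, $s\in\hat O$. So the complement of $\hat O$
is open. Finally, every open set containing some $s\in\hat O$ meets $O$, since
both contain almost every sufficiently long extension of $s$.
\end{proof}

\begin{lemma}\label{LEM:OneStep}
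Let $H\subseteq\po(d)$ be generic.
\begin{enumerate}
\item For each $\delta\in d_i$, the union $\bigcup\{s_\delta\mid[s]\in H\}$ is a
cofinal function $c(i)\to\delta$ whose proper initial segments are bounded.
\item If $\xi<\min_ic(i)$, every $\xi$-sequence of ordinals in $V[H]$ is in $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compatible cones have a common stem, so the union is a function. Every
condition $O$ contains arbitrarily long stems $s$ for which $s_\delta$ takes a
value above a given ordinal below $\delta$, and $O\cap[s]$ is a condition below
$O$. The proper initial segments are in $V$, where $\delta>\nu$ is regular.

(2) Let $\dot f$ be a name for such a sequence, and let $s$ belong to a condition
$O$. Let $T_{\zeta,\beta}$ be the union of all conditions forcing
$\dot f(\zeta)=\beta$, and let $O_\zeta=\bigcup_\beta T_{\zeta,\beta}$. Each
$O_\zeta$ is dense and open, so $\hat O_\zeta=S_d$ by Lemma \ref{LEM:Prikry}. For
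each $\zeta<\xi$ take the lexicographically least length witnessing
$s\in\hat O_\zeta$. Since every $c(i)$ is regular and greater than $\xi$, these
lengths have an upper bound. Almost every extension $s'$ of that length is in
$O\cap\bigcap_{\zeta<\xi}O_\zeta$. Fix such an $s'$, and let $\beta_\zeta$ be the
unique ordinal with $s'\in T_{\zeta,\beta_\zeta}$. Then
$O\cap\bigcap_{\zeta<\xi}T_{\zeta,\beta_\zeta}$ is a condition deciding $\dot f$.
\end{proof}

\subsection{The directed system and the model $\N$}

For $d\subseteq d'$, let $\pr_d:S_{d'}\to S_d$ forget the coordinates outside $d$.
This map is onto. By Lemma \ref{LEM:Thread} it sends the ultrafilters on
extensions of $s$ onto those on extensions of $\pr_d(s)$. Hence images and
preimages of open sets are open.

\begin{definition}
The poset $\po$ consists of the pairs $(d,O)$ with $O\in\po(d)$, where
$(d',O')\leq(d,O)$ if $d\subseteq d'$ and $\pr_d[O']\subseteq O$. For
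$D\subseteq\Delta$, let $\po\uhr D$ consist of the conditions with $d\subseteq D$.
We write $\po\uhr\kappa$ for $\po\uhr(\Delta\cap\kappa)$.
\end{definition}

Let $G\subseteq\po$ be generic. Since the projections are open and continuous,
$G_d=\{O\mid(d,O)\in G\}$ is generic for $\po(d)$, and $G\uhr D=G\cap(\po\uhr D)$
is generic for $\po\uhr D$. Let $E_d$ be the set of generic filters
$H\subseteq\po(d)$ in $V[G]$ with $V[H]=V[G_d]$, and let $\vec E=\la E_d\ra_d$.

Let $\N$ be the class of sets that are hereditarily definable in $(V[G],\in,V)$
from $\vec E$, elements of $V$, and finitely many elements of $\bigcup_dE_d$. The
class of permitted parameters is itself definable from $\vec E$, so the usual
argument for HOD shows that $\N\models\mathrm{ZF}$. Also $V[G_d]\subseteq\N$ for
every $d$. Each $z\in\N$ is definable from $\vec E$, an element of $V$, and a
single $G_d$. We then call $d$ a \emph{support} of $z$.

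\begin{lemma}\label{LEM:Homog}
Let $D\subseteq\Delta$ be in $V$, and let $\varphi$ be a statement about $\vec E$,
$G\uhr D$ and elements of $V$. If $(d,O)\Vdash\varphi$, then
$(d\cap D,\pr_{d\cap D}[O])\Vdash\varphi$.
\end{lemma}
\begin{proof}
Suppose that some $(d',O')\leq(d\cap D,\pr_{d\cap D}[O])$ forces $\neg\varphi$. We
may assume $d\subseteq d'$. Pick $s'\in O'$ and $s^0\in O$ with the same projection
to $d\cap D$. Their lengths agree on the blocks that meet $d\cap D$. By extending
them on the remaining blocks, inside $O'$ and $O$, we may assume that their
lengths agree on all blocks that meet $d$. Let $s\in S_{d'}$ agree with $s^0$ on
$d$ and with $s'$ elsewhere. Then $s\in\pr_d^{-1}[O]$. The stems $s$ and $s'$ have
the same length, and they differ only at coordinates outside $D$.

For each finite $e\subseteq\Delta$, consider the open set of $e$-stems whose
$\delta$-th component extends $s_\delta$ for all $\delta\in e\cap d'$. Replacing
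these initial segments $s_\delta$ by $s'_\delta$ is a homeomorphism onto the
corresponding open set for $s'$, because the ultrafilters depend only on
lengths. These maps commute with the projections, and they are the identity when
$e\subseteq D$. They therefore induce an isomorphism from $\po$ below $(d',[s])$
to $\po$ below $(d',[s'])$. The isomorphism preserves $G\uhr D$ and each model
$V[G_e]$, and so it preserves $\vec E$.

It sends $[s]\cap\pr_d^{-1}[O]$ to an open set that contains $s'$ and forces
$\varphi$. This set meets $O'$, a contradiction.
\end{proof}

In particular, a subset of $V$ that belongs to $\N$ and has support $d$ lies in
$V[G_d]$.

Now let $\kappa=\kappa_i$, $d^-\subseteq\Delta\cap\kappa$ and
$d^+\subseteq\Delta\setminus\kappa$. We identify $S_{d^-\cup d^+}$ with
$S_{d^-}\times S_{d^+}$. Every open set $O$ is a union of rectangles with open
sides. Indeed, if $(a,b)\in O$, then $O^-=\{a'\mid(a',b)\in O\}$ is open. So is
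\[
O^+=\{b'\mid(a',b')\in O\text{ for all }a'\in O^-\},
\]
because $S_{d^-}\in V_\kappa$. For $q=(d^-,O^-)$ we write $q\times O^+$ for the
condition $(d^-\cup d^+,O^-\times O^+)$.

\begin{lemma}\label{LEM:Names}
Let $\kappa=\kappa_i$ and $D\subseteq\Delta\cap\kappa$, and let $I\subseteq V_\kappa$
be a set of $\po\uhr D$-names, with $D,I\in V$. Suppose that $z\in\N$ is a subset
of $\{\dot y^G\mid\dot y\in I\}$, with a support $d$ such that
$d\cap\kappa\subseteq D$. Then $z=\dot z^G$ for some name
$\dot z\subseteq I\times(\po\uhr D)$ in $V$.
\end{lemma}
\begin{proof}
Let $d^+=d\setminus\kappa$. Let $\varphi(\dot y)$ say that $\dot y$ satisfies a
fixed definition of $z$ from $\vec E$, $G_d$ and an element of $V$. For
$q\in\po\uhr D$ and $\dot y\in I$, set
\[
T(q,\dot y)=\bigcup\{O\in\po(d^+)\mid q\times O\Vdash\varphi(\dot y)\}.
\]
This set $T$ is dense in the open set $\hat T$. So if $T$ is nonempty,
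$q\times\hat T$ also forces $\varphi(\dot y)$. Thus $T=\hat T$, and $T$ is clopen
by Lemma \ref{LEM:Prikry}.

Partition $S_{d^+}$ by putting two stems in the same cell when they belong to the
same sets $T(q,\dot y)$. The pairs $(q,\dot y)$ lie in $V_\kappa$, so every cell
is open. By genericity some cell $O^*$ is in $G_{d^+}$. Define
\[
\dot z=\{(\dot y,q)\mid O^*\subseteq T(q,\dot y)\}.
\]
Clearly $\dot z^G\subseteq z$. Conversely, suppose that $\dot y^G\in z$. By Lemma
\ref{LEM:Homog}, applied to $D\cup d$, and the remark on rectangles, some
$q\times O\in G$ with $q\in\po\uhr D$ and $O\in\po(d^+)$ forces $\varphi(\dot y)$.
As $O$ meets $O^*$, we get $O^*\subseteq T(q,\dot y)$. So $\dot y^G\in\dot z^G$.
\end{proof}

\begin{proof}(Theorem \ref{THM:Main})\\
Applying Lemma \ref{LEM:Names} with check names and $D=d\cap\kappa_i$, we see that
every subset of $V_{\kappa_i}$ in $\N$ lies in an extension of $V$ by a poset in
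$V_{\kappa_i}$. For $i=0$ the poset is trivial. By induction on rank,
$V^{\N}_{\kappa_0+1}=V_{\kappa_0+1}$.

Next, in $\N$ there is no surjection from $V_{\kappa_i}$ onto $\kappa_i^+$, where
both are computed in $V$. Otherwise the associated prewellordering would be added
by a poset in $V_{\kappa_i}$. Then $V$ would also have such a surjection,
contrary to Lemma \ref{LEM:Good}(1). Similarly, if some $\alpha<\kappa_i$ mapped
onto $\kappa_i$ in $\N$, then some $V_\beta$ with $\beta<\kappa_i$ would map onto
$\kappa_i$ in $V$. That is impossible, as $\kappa_i$ is a limit of strongly
inaccessible cardinals. This proves (2).

Each $c(i)$ remains regular, since $V_{\kappa_0}$ is unchanged. So (3) follows
from Lemma \ref{LEM:OneStep}(1); note that $\kappa_i^+\in\Delta_i$ by Lemma
\ref{LEM:Good}(3). Every sequence of ordinals in $\N$ lies in some $V[G_d]$, so
(4) follows from Lemma \ref{LEM:OneStep}(2).

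It remains to show that $\eta$ is strongly inaccessible in $\N$. Define sets of
names $I_\alpha$, for $\alpha<\eta$, in $V$. Let $I_0=\emptyset$, take unions at
limits, and set
\[
I_{\alpha+1}=\power(I_\alpha\times(\po\uhr\kappa)),
\]
where $\kappa$ is the least $\kappa_i$ with $I_\alpha\in V_{\kappa_i}$. Each
$I_\alpha$ is in $V_\eta$, by the inaccessibility of $\eta$. By induction and
Lemma \ref{LEM:Names}, $V_\alpha^{\N}\subseteq\{\dot y^G\mid\dot y\in I_\alpha\}$.

Let $f:V_\alpha^{\N}\to\eta$ be in $\N$, with support $d$. Choose $\kappa=\kappa_i$
with $I_\alpha,d\in V_\kappa$, and fix a name $\dot f$ given by the definition of
$f$. By Lemma \ref{LEM:Homog}, every value of $f$ is a $\beta$ such that
$q\Vdash\dot f(\dot y)=\beta$ for some $q\in G\uhr\kappa$ and $\dot y\in I_\alpha$.
A pair $(q,\dot y)$ determines at most one $\beta$, and these pairs lie in
$V_\kappa$. So $f$ is bounded in $\eta$.
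\end{proof}

\begin{proof}(Corollary \ref{COR:Main})\\
Let $\mathbb Q\in V$ be the poset of functions from ordinals less than $\nu$ into
$\kappa_0$. Since $\cf(\kappa_0)=\nu$, we have $\mathbb Q\subseteq V_{\kappa_0}$. Let
$g\subseteq\mathbb Q$ be generic over $\N$, and consider $V_\eta^{\N}[g]$. It is a
model of ZF, by Theorem \ref{THM:Main}(1).

A name in $\N$ for a function $\xi\to\nu$ with $\xi<\nu$ can be coded by a subset
of $V_{\kappa_0}$, so it belongs to $V$. In $V$, $\DC_\nu$ holds and $\mathbb Q$ is
${<}\nu$-closed, so densely many conditions decide the whole function. Thus all
cofinalities $\leq\nu$ are preserved.

The forcing maps $\nu$ onto $\kappa_0$. Every ordinal in $(\kappa_0,\eta)$ is
already singular in $\N$. So no cardinal above $\nu$ is regular in
$V_\eta^{\N}[g]$. Finally, if $(\kappa_i^+)^V$ were collapsed, then
$\mathbb Q\times\kappa_i\subseteq V_{\kappa_i}$ would map onto it in $\N$, which we
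have excluded. So it is a successor cardinal, and its cofinality is still $c(i)$.

For the last assertion, note that $\DC_{\aleph_n}$ makes
$\aleph_0,\dots,\aleph_n$ regular, and let $c$ take each of these values
unboundedly often.
\end{proof}

\section{Further discussion}

\subsection{Finer patterns}
We give all regular cardinals in a block the same cofinality because we only know
that the ultrafilters of $\Delta_i$ are $V_{\kappa_i}$-closed. Two of them need
not commute, so they have to be advanced together.

\begin{question}
Is every pattern of cofinalities on the successor cardinals consistent with ZF,
subject only to the requirement that the cofinality of a cardinal is a regular
cardinal no larger than it?
\end{question}

\subsection{Strong measures}
The proof of Theorem \ref{THM:Supercompact} cannot be continued indefinitely.
Suppose that $j$ fixes $\kappa$ and $\gamma$, that $\cp(j)<\lambda$, and that there
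are $\lambda$ many regular cardinals between $\kappa$ and $\gamma$. Then $j$ moves
one of them, say $\delta$. No set of the form $j(\sigma)$ with
$\sigma\in\power_{\kappa^+}(\gamma)$ contains $\sup j[\delta]$. So no fine filter
on $\power_{\kappa^+}(\gamma)$ concentrates on $\Fix(j)$.

\begin{question}
Under the hypotheses of Theorem \ref{THM:Supercompact}, does
$\power_{\kappa^+}(\gamma)$ carry a $\kappa^+$-complete normal fine ultrafilter for
every $\gamma>\kappa$?
\end{question}

\end{document}
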